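# Occupation times of infinite-variance branching systems: functional limits in every persistent dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the occupation time fluctuations of a critical branching system of symmetric α-stable particles in $\mathbb R^d$. The offspring law is any law in the domain of attraction of a $(1+\beta)$-stable law, $0<\beta<1$. We prove a functional limit theorem in every case in which a nontrivial equilibrium exists, including a new regime at $d=\alpha/\beta$. In the critical dimension the convergence holds in Skorokhod's $M_1$ topology. In large dimensions it always holds in Jakubowski's $S$ topology, and we determine exactly when it holds in $M_1$. There we also identify the limit of the graphs, a stable Lévy process with an explicit curve inserted at each jump. This answers a question of Bojdecki, Gorostiza and Talarczyk.

## 1. Introduction

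Particles move independently in $\mathbb R^d$ as standard spherically symmetric α-stable processes, $0<\alpha\le2$. At rate $V$, each particle is replaced by κ offspring at its position, where $\mathbb E\kappa=1$. Let $N_t$ be the empirical measure and λ Lebesgue measure.

The system has *age* $A<\infty$ if it starts at time $-A$ from a Poisson field of intensity λ. Age $A=\infty$ means that $N_0$ has the limit law as $A\to\infty$, which is the equilibrium. We study

$$L_t(\varphi)=\int_0^t\langle N_s-\lambda,\varphi\rangle\,ds,\qquad X_T(t,\varphi)=\frac{L_{Tt}(\varphi)}{F_T},\quad 0\le t\le1 .$$

Put $p=1+\beta\in(1,2)$ and $\gamma=d/\alpha$.

### Previous results

The known infinite-variance theorems concern the offspring law with generating function $s+(1-s)^p/p$. For this law a nontrivial equilibrium exists exactly when $\gamma\beta>1$ [10]. Bojdecki, Gorostiza and Talarczyk [5, 6] treated $A=0$, and Miłoś [13] treated $A=\infty$.

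* For $1<\gamma\beta<p$, $X_T$ converges in $C([0,1],\mathcal S')$ to a stable process with long-range dependence.
* For $\gamma\beta\ge p$, $X_T$ converges to a stable Lévy process, but only in the finite-dimensional and space-time senses. (In [13] the proofs for this range are omitted.)

In the second case $J_1$ convergence is impossible, and the introduction of [6] asks whether tightness holds in the $M_1$ or the $S$ topology. For finite-variance laws and $d\ge2\alpha$, Miłoś [14] proved functional convergence under a fourth-moment condition and asked whether that condition is needed.

Later work treats other initial states (for example [7]). Talarczyk [16] recently proved $M_1$ convergence for related Hawkes-type branching systems, but for uncentred, nondecreasing processes. To my knowledge both questions have remained open.

### What is new

1. We answer the $M_1$ and $S$ question for the Poisson system, the equilibrium system and all ages in between (Theorems 1 and 3).
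2. In large dimensions we find the limit of the whole graph, and hence of the supremum. The latter is in general not the supremum of the limiting Lévy process (Theorems 2 and 3).
3. We cover the full domain of attraction and all test functions in $L^1\cap L^\infty$. This produces a fourth regime and a new form of the critical norming.
4. We obtain convergence of all moments of order less than $p$ of the supremum norm (Theorem 4), and we remove the fourth-moment condition of [14] (Theorem 5).

The Laplace functional we start from is that of [5, 6, 13, 14]. Martingale decompositions of occupation times were used in [4]. The decomposition by time lag in Section 6 is modelled on the theory of heavy-tailed moving averages [1, 2]. Limits with curves attached to their jumps go back to [17, Ch. 15]; see also [8, 9].

## 2. Results

Let $h_t$ be the transition density of the motion and $P_t$ its semigroup. Thus $h_t(x)=t^{-\gamma}h_1(t^{-1/\alpha}x)$ and $\|h_t\|_r=t^{-\gamma(1-1/r)}\|h_1\|_r$. Put

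$$G_u\varphi=\int_0^{u\vee0}P_w\varphi\,dw,\quad G=G_\infty,\qquad K_u=\int_0^{u\vee0}h_w\,dw,\quad K=K_\infty .$$

For $\gamma>1$ we have $K(x)=c_0|x|^{\alpha-d}$. Let $\mathcal B=L^1\cap L^\infty$ and $\|\varphi\|_*=\|\varphi\|_1+\|\varphi\|_2$. Define

$$g(s)=V\big(\mathbb E(1-s)^\kappa-1+s\big),\qquad 0\le s\le1 .$$

Except in Theorem 5, we assume that

$$g(s)=s^p\ell(1/s)\quad\text{with }\ell\text{ slowly varying at }\infty .$$

By [3, Thm 8.1.6], this is equivalent to

$$V\,\mathbb P(\kappa>y)\sim\frac{\beta}{\Gamma(1-\beta)}\,y^{-p}\ell(y),\tag{1}$$

that is, to κ being in the domain of attraction of a $p$-stable law. The law in [5, 6, 13] has $\ell\equiv V/p$.

Define $b_T$ by $Tg(1/b_T)=1$, and define $F_T$ for large $T$ as follows.

| Regime | Condition | Equation for $F_T$ |
|---|---|---|
| (B) boundary | $\gamma\beta=1$ and $\int^\infty\ell(y)\,dy/y<\infty$ | $\int_T^\infty u^\gamma g(Tu^{-\gamma}/F_T)\,du=1$ |
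| (I) intermediate | $1<\gamma\beta<p$ | $T^{1+\gamma}g(T^{1-\gamma}/F_T)=1$ |
| (C) critical | $\gamma\beta=p$ | $T\int_{1<\lvert x\rvert<T^{1/\alpha}}g(K(x)/F_T)\,dx=1$ |
| (L) large | $\gamma\beta>p$ | $F_T=b_T$ |

These are exactly the cases with a nontrivial equilibrium (Lemma 6), and $\gamma>1$ in all of them. For constant ℓ, the normings in (I), (C) and (L) are those of [13] up to constants. In (C), polar coordinates give

$$F_T^p\sim\frac{p\,c_0^p\,|S^{d-1}|}{d}\;T\int_{F_T}^{F_TT^{1/\beta}}\ell(y)\,\frac{dy}y .$$

Let ξ be the spectrally positive stable Lévy process with $\mathbb Ee^{-\theta\xi_t}=e^{t\theta^p}$. Let $\mathsf M$ be the independently scattered stable measure on $\mathbb R\times\mathbb R^d$ with $\mathbb Ee^{-\mathsf M(f)}=\exp\int f^p$ for $f\ge0$. In regime (I), put

$$\eta^a_t=\int_{-a}^t\int_{\mathbb R^d}(K_{t-s}-K_{-s})(x)\,\mathsf M(ds,dx),\qquad a\in[0,\infty].$$

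Up to a constant, $\eta^0$ is the limit in [5] and $\eta^\infty$ is the limit in [13]. The additional summand found in [13] is the part of the integral over $s<0$, which records the branchings before time 0.

The age $A=A_T\in[0,\infty]$ may depend on $T$, and it is arbitrary unless specified.

**Theorem 1.** Let $\varphi\in\mathcal B^m$. As $T\to\infty$, $X_T(\cdot,\varphi)\Rightarrow\langle\lambda,\varphi\rangle\zeta$ in the following cases.

* In (B) with $A=\infty$: $\zeta_t=t\,\|h_1\|_p\,\xi_1$, in the uniform topology.
* In (I) with $A_T/T\to a\in[0,\infty]$: $\zeta=\eta^a$, in the uniform topology.
* In (C): $\zeta=\xi$, in the (strong) $M_1$ topology.

Moreover, $X_T\Rightarrow\zeta\lambda$ in $C([0,1],\mathcal S')$ in the first two cases, and in the space $(D([0,1],\mathcal S'),M_1)$ of [12] in the third.

### The decorated limit

Write $|f|_q=\|f\|_q+\|f\|_2$. Call $\varphi\in\mathcal B^m$ *summable* if $\int_0^\infty|P_u\varphi|_q\,du<\infty$ for some $q\in(1,p)$. In (L) every φ is summable, by Young's inequality and $\gamma(1-1/p)>1$.

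Let $\Pi=\sum_i\delta_{(t_i,x_i,z_i)}$ be a Poisson measure on $(0,1)\times\mathbb R^d\times(0,\infty)$ with intensity $dt\,dx\,\nu(dz)$, where $\nu(z,\infty)=\beta z^{-p}/\Gamma(1-\beta)$. Let $\tilde\Pi$ be its compensated version. For summable φ, put

$$Z_t=\int_{s\le t}z\,G\varphi(x)\,\tilde\Pi(ds,dx,dz).$$

Up to a constant, this is the limit process of [6, 13]. Let $\mathbf Z$ be the curve in $\mathbb R^{1+m}$ that follows the graph of $Z$ and, at each time $t_i$, runs through the arc

$$u\longmapsto\big(t_i,\ Z_{t_i-}+z_i\,G_u\varphi(x_i)\big),\qquad 0\le u\le\infty .$$

Section 6 shows that this curve is continuous.

Let $\mathcal F$ be the separable metric space of continuous curves in $\mathbb R^{1+m}$ with the Fréchet distance $\inf_\sigma\|c-c'\circ\sigma\|_\infty$. The infimum is over increasing homeomorphisms of the parameter intervals, and curves at distance zero are identified. The $M_1$ distance between two càdlàg functions is the Fréchet distance between their completed graphs.

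**Theorem 2.** In any of the four regimes, let $\varphi\in\mathcal B^m$ be summable. Then the graph of $t\mapsto L_{Tt}(\varphi)/b_T$ converges in law to $\mathbf Z$ in $\mathcal F$.

**Theorem 3.** In regime (L), let $\varphi\in\mathcal B$.

(a) $X_T(\cdot,\varphi)\Rightarrow Z$ in the $S$ topology.

(b) $X_T(\cdot,\varphi)\Rightarrow Z$ in $M_1$ if and only if, for every $x$, the function $u\mapsto P_u\varphi(x)$ does not change sign on $(0,\infty)$. If this condition fails, $X_T(\cdot,\varphi)$ is not $M_1$-tight along any sequence $T\to\infty$.

(c) The suprema converge:
$$\sup_tX_T(t,\varphi)\Rightarrow\sup_tZ_t\ \vee\ \sup_i\Big(Z_{t_i-}+z_i\max_{0\le u\le\infty}G_u\varphi(x_i)\Big).$$

(d) Suppose $\int\varphi\ne0$. If φ has one sign a.e., then $M_1$ convergence holds. Otherwise convergence fails in all four Skorokhod topologies. In particular, $X_T$ is not tight in $(D([0,1],\mathcal S'),M_1)$.

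Some sign-changing functions do satisfy the condition in (b). By reflection, any φ that is odd in the first coordinate and nonnegative where that coordinate is positive is an example.

**Theorem 4.** In all four regimes, for each $q\in(1,p)$ there is a constant $C$ such that, for all large $T$, all ages and all $\varphi\in\mathcal B$,

$$\mathbb P\big(\|X_T(\cdot,\varphi)\|_\infty>y\big)\le C\|\varphi\|_*^q\,y^{-q},\qquad y>0 .$$

Consequently, in Theorems 1 and 3, the moments of $\|X_T(\cdot,\varphi)\|_\infty$ of every order $r\in(0,p)$ converge to those of its limit law.

**Theorem 5.** Suppose instead that $0<\operatorname{Var}\kappa<\infty$, $d\ge2\alpha$ and $A\in\{0,\infty\}$. Let $F_T^2=T\log T$ if $d=2\alpha$, and $F_T^2=T$ if $d>2\alpha$. Then the finite-dimensional convergence of $X_T$ to an $\mathcal S'$-valued Wiener process, proved in [14, Thms 2.1, 2.2], holds in $C([0,1],\mathcal S')$.

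## 3. Preliminaries

Throughout, $T$ is large and constants do not depend on $T$ or $A$.

On $[0,1]$, the derivative $g'$ is concave and nondecreasing, and $g(0)=g'(0)=0$. Extend $g$ to $[0,\infty)$ by keeping $g'$ constant beyond 1. Then $g$ is convex, and

$$g'(s)\le 2g(s)/s,\qquad g(s)+g(s')\le g(s+s')\le2g(s)+2g(s').\tag{2}$$

Regular variation gives $g(\theta s)/g(s)\to\theta^p$ as $s\to0$, locally uniformly in $\theta\ge0$. For $1\le q<p<q'\le2$, Potter's bounds [3, Thm 1.5.6] give

$$g(\theta s)\le C(\theta^q+\theta^{q'})\,g(s),\qquad 0<s\le1,\ \theta>0 .\tag{3}$$

For $\chi\ge0$ and a finite measure μ of mass $|\mu|$, Jensen's inequality gives

$$\int_{\mathbb R}g\Big(\int\chi(s+u)\,\mu(du)\Big)ds\le\int_{\mathbb R}g\big(|\mu|\chi(s)\big)\,ds.\tag{4}$$

**Lemma 6** (cf. [10]). As $A\to\infty$, $N_0$ converges in law. The limit has intensity λ if $\int_1^\infty u^\gamma g(u^{-\gamma})\,du<\infty$, and is zero otherwise. The integral is finite exactly in the four regimes.

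*Proof.* For $f\in C_c^+$, let $\psi_t(x)=1-\mathbb E_xe^{-\langle N_t,f\rangle}$, the system starting from one particle at $x$. The standard evolution equation is

$$\psi_t=P_t(1-e^{-f})-\int_0^tP_{t-s}g(\psi_s)\,ds.$$

In particular $\psi_t\le P_tf$. At age $A$ we have $\mathbb Ee^{-\langle N_0,f\rangle}=e^{-\mu(A)}$, where

$$\mu(t)=\int\psi_t=\int(1-e^{-f})-\int_0^t\!\!\int g(\psi_s)\,dx\,ds .$$

The function μ decreases, and the laws are tight because $\mathbb EN_0=\lambda$. So the limit exists and has intensity at most λ.

Suppose the integral is finite. Since $g(y)/y$ decreases to 0 as $y\downarrow0$ and $\|P_sf\|_\infty\le C(1+s)^{-\gamma}$, dominated convergence gives $\iint g(\theta P_sf)=o(\theta)$ as $\theta\to0$. For the test function $\theta f$ we therefore have $\mu(\infty)\ge\theta\int f-o(\theta)$. By Jensen's inequality, the intensity is at least λ.

Conversely, suppose $\mu(\infty)>0$. Since $\psi_t\le P_tf$, there is $R$ such that, for all $t\ge1$, the integral of $\psi_t$ over the ball of radius $Rt^{1/\alpha}$ is at least $\mu(\infty)/2$. Jensen's inequality on this ball gives $\int g(\psi_t)\ge ct^\gamma g(t^{-\gamma})$. The left side is integrable in $t$, so the integral is finite.

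The last assertion follows from $u^\gamma g(u^{-\gamma})=u^{-\gamma\beta}\ell(u^\gamma)$. ∎

Let $\Psi\ge0$ be bounded, integrable and supported in $[0,T]\times\mathbb R^d$. Put $Uf(s,\cdot)=\int_0^\infty P_uf(s+u,\cdot)\,du$ and $n=U\Psi$. Define

$$\Lambda(\Psi)=\log\mathbb E\exp\Big(-\int\langle N_s-\lambda,\Psi(s,\cdot)\rangle\,ds\Big),\qquad J_A(\Psi)=\int_{-A}^\infty\!\int g(n)\,dx\,ds,$$

$$\Xi(\Psi)=\sup_{r,x}\int_{-\infty}^rP_{r-s}\big[g'(n(s,\cdot))\big](x)\,ds .$$

**Lemma 7.** For every $A\in[0,\infty]$,

$$\frac{J_A(\Psi)}{1+\Xi(\Psi)}\le\Lambda(\Psi)\le J_A(\Psi)+\iint\Psi n .\tag{5}$$

Also, for fixed $T$ and $\varphi\in\mathcal B^m$, the law of $L(\varphi)$ in $C([0,T],\mathbb R^m)$ converges as $A\to\infty$ to its law for $A=\infty$.

*Proof.* Let $v(s,x)=1-\mathbb E_{s,x}\exp\big(-\int_s^\infty\langle N_r,\Psi(r,\cdot)\rangle dr\big)$, the system starting from one particle at $x$ at time $s$. The Feynman–Kac equation for $v$ (see [14, §3.1]) reads

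$$v=n-U\big(\Psi v+g(v)\big).$$

Hence $0\le v\le n$. For finite $A$, the Poisson formula gives $\Lambda=\iint\Psi-\int v(-A,x)\,dx$, that is,

$$\Lambda=\int_{-A}^\infty\!\int\big(\Psi v+g(v)\big)\,dx\,ds.\tag{6}$$

Given $N_0$, the uncentred Laplace functional equals $\prod_{x\in N_0}(1-v(0,x))$. Approximate $v(0,\cdot)$ in $L^1$ by functions in $C_c$ with values in $[0,1)$. The expectation of the product changes by at most the $L^1$ error, uniformly in $A\le\infty$. Lemma 6 thus shows that Λ is continuous at $A=\infty$, so (6) holds there too.

This also gives finite-dimensional convergence, as $A\to\infty$, of the occupation processes of nonnegative test functions. These processes and their limits are continuous and nondecreasing, so the convergence holds in the uniform topology. Taking differences proves the last assertion.

The upper bound in (5) follows from $v\le n$. For the lower bound, convexity gives

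$$g(n)-g(v)\le g'(n)\,U\big(\Psi v+g(v)\big).$$

Integrate over $x$ and $s>-A$, and use the symmetry of $P_u$ and (6). This gives $J_A-\Lambda\le\Xi\Lambda$. ∎

Put $e_T=T^{1-\gamma}/F_T$.

**Lemma 8.** In all regimes, $F_T/T\to0$ and $T/F_T^2\to0$. In (B), (I) and (C), $F_T/b_T\to\infty$. In (B) and (C), $T^{1+\gamma}g(e_T)\to0$.

*Proof.* The function $b_T$ is regularly varying with index $1/p\in(1/2,1)$. In (I), $F_T=T^{1-\gamma}b_{T^{1+\gamma}}$ has index $H=(2+\beta-\gamma\beta)/p\in(1/p,1)$. This settles (L) and (I).

In (B), the defining equation is

$$T^{1+\gamma}\int_1^\infty r^\gamma g(e_Tr^{-\gamma})\,dr=1,\tag{7}$$

so $e_T\to0$. With $\bar\ell(y)=\int_y^\infty\ell(z)\,dz/z$, it becomes $(F_T/T)^p=\beta\bar\ell(1/e_T)$, which tends to 0. Furthermore,

$$T^{1+\gamma}g(e_T)=\frac{\ell(1/e_T)}{\beta\bar\ell(1/e_T)}\to0$$

by [3, Prop. 1.5.9b]. Hence $F_T\ge T^{1-\gamma}b_{T^{1+\gamma}}=T^{1+o(1)}$.

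In (C), $K^p=c_0^p|x|^{-d}$, and the defining equation forces $F_T\to\infty$. After scaling it reads

$$T^{1+\gamma}\int_{T^{-1/\alpha}<|x|<1}g(e_TK(x))\,dx=1.\tag{8}$$

Fix $R>1$. By regular variation, the regions $|x|<RT^{-1/\alpha}$ and $|x|>1/R$ contribute to (8), asymptotically,

$$c\,(\log R)\,Tg(1/F_T)\qquad\text{and}\qquad c\,(\log R)\,T^{1+\gamma}g(e_T)\tag{9}$$

respectively, where $c=c_0^p|S^{d-1}|$. Each contribution is at most 1 and $R$ is arbitrary. Therefore $Tg(1/F_T)\to0$ and $T^{1+\gamma}g(e_T)\to0$, and the first of these gives $F_T/b_T\to\infty$. Finally, $g(s)\le Cs^q$ for $q\in(1,p)$, which gives $F_T^q\le CT^{1+\gamma(1-q/p)}$. Taking $q$ near $p$ shows $F_T=o(T)$. ∎

## 4. Finite-dimensional distributions in (B), (I) and (C)

It will suffice to treat the test function $h_1$. Let $\chi=\sum_j\theta_j1_{[0,t_j]}$ be a finite sum with $\theta_j\ge0$ and $t_j\in[0,1]$. Put $\Psi_T(s,x)=F_T^{-1}\chi(s/T)h_1(x)$.

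**Lemma 9.** In each case of Theorem 1, $J_A(\Psi_T)\to\log\mathbb E\exp\big(-\sum_j\theta_j\zeta_{t_j}\big)$.

*Proof.* Put

$$k_T(s,x)=\int_{1/T}^\infty\chi(s+u)h_u(x)\,du\ \uparrow\ k(s,x)=\int_0^\infty\chi(s+u)h_u(x)\,du .$$

Scaling gives $U\Psi_T(1+Ts,T^{1/\alpha}x)=e_Tk_T(s,x)$. Hence

$$J_A(\Psi_T)=T^{1+\gamma}\int_{-(A+1)/T}^1\int g(e_Tk_T)\,dx\,ds.\tag{10}$$

By Minkowski's inequality,

$$\|k(s,\cdot)\|_r^r\le C(1+|s|)^{-\gamma(r-1)}.\tag{11}$$

This always holds for $s\le-1$, and it holds for all $s\le1$ if $\gamma(1-1/r)<1$.

*Regime (I).* The integrand in (10) is $g(e_Tk_T)/g(e_T)$. It tends to $k^p$ a.e., and by (3) it is at most $C(k^q+k^{q'})$. By (11), this bound is integrable for $q,q'$ near $p$. So the limit is $\int_{-a}^1\int k^p$, as required.

*Regime (B).* For fixed $R$, the range $s\ge-R$ contributes $O(T^{1+\gamma}g(e_T))=o(1)$, by (3), (11) and Lemma 8. For $s=-r<-1$, scaling gives

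$$\int g(e_Tk_T(-r,x))\,dx=r^\gamma\int g\Big(e_Tr^{-\gamma}\int_0^1\chi(w)h_{1+w/r}(x)\,dw\Big)dx .$$

Divide by $r^\gamma g(e_Tr^{-\gamma})$. Since $h_{1+w/r}(x)\le h_1(2^{-1/\alpha}x)$, (3) and dominated convergence show that the ratio tends to $(\int\chi)^p\|h_1\|_p^p$ as $r\to\infty$, uniformly in $T$.

By (7), $T^{1+\gamma}r^\gamma g(e_Tr^{-\gamma})\,dr$ is a probability measure on $[1,\infty)$. By Lemma 8, its mass escapes to infinity. So the limit of (10) is $(\int\chi)^p\|h_1\|_p^p$, as required.

*Regime (C).* We split the $x$-integral into three regions.

For $|x|\le T^{-1/\alpha}$, use (4) and $\int_{1/T}^\infty h_u\,du\le CT^{\gamma-1}$. The contribution is at most $CTg(1/F_T)\to0$.

For $|x|\ge1$, the contribution is at most $CT^{1+\gamma}g(e_T)\iint_{|x|\ge1}(k^q+k^2)$. The last integral is finite for $q$ near $p$. Indeed, (11) applies for $s\le-1$. For $s>-1$ we have $k\le CK_2$, which is integrable and is bounded on $|x|\ge1$. So this contribution also tends to 0.

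On the remaining annulus, $e_TK\le c_0/F_T\to0$. By (4), regular variation and (8), its contribution is at most

$$T^{1+\gamma}\int_{T^{-1/\alpha}<|x|<1}\int_0^1g\big(e_TK(x)\chi(s)\big)\,ds\,dx\longrightarrow\int_0^1\chi^p .$$

For the lower bound, fix $\delta\in(0,1)$. By scaling, there is $R$ such that

$$\int_{1/T}^\delta h_u(x)\,du\ge(1-\delta)K(x)\qquad\text{for }RT^{-1/\alpha}<|x|<1/R .$$

Since χ is nonincreasing on $[0,\infty)$, we get $k_T(s,x)\ge(1-\delta)\chi(s+\delta)K(x)$ for these $x$ and all $s\ge0$. By (9), this smaller annulus carries mass $1-o(1)$ in (8). Hence $\liminf J_A\ge(1-\delta)^p\int_\delta^1\chi^p$. Letting $\delta\to0$ gives the limit $\int_0^1\chi^p$, as required. ∎

**Proposition 10.** In each case of Theorem 1, the finite-dimensional distributions of $X_T(\cdot,h_1)$ converge to those of ζ.

*Proof.* Let $n=U\Psi_T$. Then $\iint\Psi_Tn\le CT/F_T^2\to0$. We show that $\Xi(\Psi_T)\to0$.

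The function $n(s,\cdot)$ vanishes for $s>T$ and is always at most $CGh_1/F_T$. For $s<-T$ it is at most $CT|s|^{-\gamma}/F_T$. Concavity of $g'$ gives $P_u[g'(f)]\le g'(P_uf)$, and $P_uGh_1\le C(1+u)^{1-\gamma}$. Therefore

$$\Xi(\Psi_T)\le\int_0^{2T}g'\Big(\frac{C(1+u)^{1-\gamma}}{F_T}\Big)du+\int_T^\infty g'\Big(\frac{CTu^{-\gamma}}{F_T}\Big)du .$$

By (2), the second integral is at most $CF_T/T$ times the left side of (7). That expression equals 1 in (B). In (I) and (C) it is bounded, by (3) with $\gamma(q-1)>1$.

In (B) and (I) we have $(\gamma-1)\beta<1$. So (2) and (3), with $q,q'$ near $p$, bound the first integral by

$$T\int_0^2g'(Ce_Tu^{1-\gamma})\,du\le CT\,\frac{g(e_T)}{e_T}\le C\,\frac{F_T}T .$$

In (C) we have $\gamma-1=1/\beta$. Using $g'(s)\le Cs^{q-1}$, the first integral is at most $CF_T^{1-q}T^{1-(q-1)/\beta}$, which tends to 0 for $q$ near $p$.

Thus $\Xi(\Psi_T)\to0$. By (5) and Lemma 9, the Laplace transforms of $(X_T(t_j,h_1))_j$ converge to those of $(\zeta_{t_j})_j$ for all $\theta_j\ge0$.

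To deduce weak convergence, tilt the laws by $e^{-\sum y_j}$. The tilted laws have moment generating functions converging near the origin, so they converge weakly. Hence the original laws converge vaguely to a probability law, and therefore weakly. ∎

The process $\eta^a$ has a continuous version. By scaling, $\mathbb E|\eta_t^a-\eta_s^a|^r\le C|t-s|^{rH}$ for $r<p$, and $rH>1$ for $r$ near $p$.

## 5. One-sided chaining

For $\varphi\ge0$, only the upper tails of the increments of $X_T$ are heavy. The next lemma shows that control of the lower tails is enough for $M_1$ tightness. Put

$$w^-(y,\delta)=\sup_{0\le t-s\le\delta}\big(y(s)-y(t)\big).$$

Let $w(y,\delta)$ be the $M_1$ modulus: the supremum, over $t_1<t_2<t_3\le t_1+\delta$, of the distance from $y(t_2)$ to the segment between $y(t_1)$ and $y(t_3)$.

We use the criterion [17, Thm 12.12.3]. A sequence is $M_1$-tight if and only if its supremum norms are tight, and $w(\cdot,\delta)$ and the oscillations on $[0,\delta]$ and $[1-\delta,1]$ tend to 0 in probability as $\delta\to0$, asymptotically along the sequence.

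**Lemma 11.** Let $Y_T$ be continuous processes on $[0,1]$ with $Y_T(0)=0$. Suppose $\mathbb E\exp(-2^{j/2}\Delta)\le C$ for every $j\ge0$ and every increment Δ of $Y_T$ over a dyadic interval of length $2^{-j}$. Then

$$\|w^-(Y_T,\delta)\|_{L^4}\le C'\delta^{1/4}.$$

If also the finite-dimensional distributions converge to those of a stochastically continuous càdlàg process $Y$, then $Y_T\Rightarrow Y$ in $M_1$. If $Y$ is continuous, the convergence holds in $C[0,1]$.

*Proof.* The hypothesis gives $\mathbb E(\Delta_-)^4\le C2^{-2j}$. So the largest negative part among the $2^j$ increments of level $j$ has $L^4$ norm at most $C2^{-j/4}$. An interval with dyadic endpoints and length at most $2^{-i}$ is a union of nonoverlapping dyadic intervals of levels $j\ge i$, at most two of each level. Summing over $j$ and using continuity gives the bound.

Deterministically,

$$w(y,\delta)\le w^-(y,\delta),\qquad \|y\|_\infty\le|y(1)|+w^-(y,1)\quad\text{if }y(0)=0.\tag{12}$$

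Also, the oscillation of $y$ on $[s,s+\delta]$ is at most $|y(s+\delta)-y(s)|+2w^-(y,\delta)$. The tightness criterion follows, and the finite-dimensional distributions identify the limit. Finally, $M_1$ convergence to a continuous function is uniform. ∎

**Lemma 12.** Let $\varphi\in\mathcal B$ with $\varphi\ge0$ and $\|\varphi\|_*\le1$, and let $q\in(1,p)$. In all four regimes, every increment Δ of $X_T(\cdot,\varphi)$ over a dyadic interval of length $2^{-j}$ satisfies

$$\log\mathbb Ee^{-\theta\Delta}\le C2^{-j}(\theta^q+\theta^2),\qquad\theta>0 .$$

*Proof.* For $f\ge0$, write $J(f)=J_\infty(F_T^{-1}1_{[0,T]}\otimes f)$.

First, $J(h_1)\le C$. In (B), (I) and (C) this follows from Lemma 9 with $A=\infty$. In (L), for $q_0<p$ close to $p$, (4) and (3) give

$$J(h_1)\le T\int g(Gh_1/b_T)\le C\int\big((Gh_1)^{q_0}+(Gh_1)^2\big)<\infty .$$

Since $Gh_1/F_T\le1$, (3) then gives $J(\theta h_1)\le C(\theta^q+\theta^2)$.

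Next, splitting the $u$-integral at 1 gives

$$U(1_{[0,T]}\otimes\varphi)(s,\cdot)\le1_{[-1,T]}(s)\,G_1\varphi+\varphi*U(1_{[0,T]}\otimes h_1)(s+1,\cdot).$$

Apply (2), and Jensen's inequality for the subprobability measure $\varphi\,dx$. This yields

$$J(\theta\varphi)\le2(T+1)\int g(\theta G_1\varphi/F_T)+2J(\theta h_1)\le C(\theta^q+\theta^2).$$

The last step uses (3), $Tg(1/F_T)\le1$, and $\|G_1\varphi\|_r\le1$ for $1\le r\le2$.

Finally, split $[0,T]$ into $2^j$ equal intervals $I$, and let $\Psi=\theta F_T^{-1}1_I\otimes\varphi$. The functional $J_\infty$ is invariant under time shifts, and it is superadditive by (2). Hence $J_\infty(\Psi)\le2^{-j}J(\theta\varphi)$. Also

$$\iint\Psi\,U\Psi\le2^{-j}\theta^2\,TF_T^{-2}\langle\varphi,G\varphi\rangle,$$

and $\langle\varphi,G\varphi\rangle\le C\|\varphi\|_*^2$ because $\gamma>1$. Now apply (5) and $J_A\le J_\infty$. ∎

Taking $\theta=2^{j/2}$ shows that Lemma 11 applies to $X_T(\cdot,\varphi)$ for $\varphi\ge0$.

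**Proof of Theorem 4.** By linearity, assume $\varphi\ge0$ and $\|\varphi\|_*\le1$. The variable $Y=X_T(1,\varphi)$ has mean zero. Lemma 12 therefore gives

$$\mathbb E\big[e^{-\theta Y}-1+\theta Y\big]\le C\theta^q,\qquad 0<\theta\le1 .$$

The function $e^{-x}-1+x$ is nonnegative, and is at least $e^{-1}$ for $|x|\ge1$. So $\mathbb P(|Y|>y)\le Cy^{-q}$. The tail bound now follows from (12) and Lemma 11.

The supremum norm is continuous in the uniform, $M_1$ and Fréchet topologies. The statement on moments thus follows by uniform integrability from Theorems 1 and 2, whose proofs use only the tail bound. ∎

**Proof of Theorem 5.** Now $g(s)\le Cs^2$. The persistence part of Lemma 6, inequality (2) and Lemma 7 remain valid. For $0\le\varphi\in\mathcal S$,

$$J(\theta\varphi)\le\frac{C\theta^2}{F_T^2}\int_0^T\!\!\int_0^T\!\!\int_0^\infty\langle\varphi,P_{|r-r'|+2u}\varphi\rangle\,du\,dr\,dr'\le\frac{C\theta^2T}{F_T^2}\int_0^T(1+r)^{1-\gamma}dr\le C\theta^2 .$$

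The last paragraph of the proof of Lemma 12 gives $\log\mathbb Ee^{-\theta\Delta}\le C2^{-j}\theta^2$. Lemma 11 then gives convergence in $C[0,1]$.

Every Schwartz function is a difference of two nonnegative ones, and tightness in $C[0,1]$ is preserved by differences. Mitoma's theorem [15] states that tightness of all one-dimensional projections implies tightness in $C([0,1],\mathcal S')$. This completes the proof. ∎

## 6. The branching noise: proof of Theorem 2

Fix a summable φ, with exponent $q$. All estimates below apply coordinatewise, so we write them for real φ. We prove Theorem 2 together with the bound

$$\mathbb E\sup_{t\le T}|L_t(\varphi)|\le C_\varphi\,b_T .\tag{13}$$

We may assume that $A_T<\infty$. Indeed, by Lemma 7 an infinite age can be replaced by a finite one so large that the law of $L_{T\cdot}(\varphi)/b_T$ changes by at most $1/T$ in the Prokhorov metric. The bound (13) passes to $A=\infty$ by Fatou's lemma. Set $N_s=0$ for $s<-A$.

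**Step 1: the motion is negligible.** Let $M=\sum(\kappa_{s,x}-1)\delta_{(s,x)}$, where the sum runs over the branching events and $\kappa_{s,x}$ is the number of offspring. Since $\mathbb E|M|\le2V\,ds\,dx$, the integrals against $M$ below converge absolutely. Put

$$Y_t=\langle N_t-\lambda,\varphi\rangle-\int_{s\le t}P_{t-s}\varphi(x)\,M(ds,dx).$$

We claim that

$$\mathbb EY_tY_{t'}=\langle\varphi,P_{t'-t}\varphi\rangle,\qquad 0\le t\le t' .\tag{14}$$

Suppose first that $\varphi\in C_c^\infty$. Apply Itô's formula to $P_{t-s}\varphi$ along the path of each particle, and sum over the particles. This shows that $Y_t$ is the sum of $\langle N_{-A}-\lambda,P_{t+A}\varphi\rangle$ and the motion martingales of the particles. These terms are mutually orthogonal.

The Poisson term contributes $\langle P_{t+A}\varphi,P_{t'+A}\varphi\rangle$ to the covariance. Let $\Delta_\alpha$ be the generator of the motion. Since $\mathbb EN_s=\lambda$, the expected covariations of the motion martingales add up to

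$$\int_{-A}^t-2\langle P_{t-s}\varphi,\Delta_\alpha P_{t'-s}\varphi\rangle\,ds=\int_{-A}^t\partial_s\langle P_{t-s}\varphi,P_{t'-s}\varphi\rangle\,ds .$$

The two contributions sum to (14). For general φ, approximate in $\|\cdot\|_*$. The corresponding variables $Y_t$ converge in $L^1(\mathbb P)$, and by (14) they are Cauchy in $L^2(\mathbb P)$. So (14) extends to φ.

Let $\mathcal R_t=\int_0^tY_r\,dr$. By (14), $\mathbb E(\mathcal R_t-\mathcal R_s)^2\le C|t-s|$ and $\mathbb EY_t^2\le C$. Divide $[0,T]$ dyadically until the intervals have length in $(1/2,1]$. At each level, the largest absolute increment of $\mathcal R$ has $L^2$ norm at most $C\sqrt T$. The same bound holds for the largest integral of $|Y|$ over an interval of the last level. Hence

$$\mathbb E\sup_{t\le T}|\mathcal R_t|\le C\sqrt T\log T=o(b_T).\tag{15}$$

**Step 2: a maximal inequality.** Let $\Pi_T$ be the point measure with an atom at $(s/T,\,x,\,(\kappa_{s,x}-1)/b_T)$ for each branching event. Its compensator is

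$$\hat\Pi_T(ds,dx,dz)=ds\,N_{Ts-}(dx)\,\nu_T(dz),$$

where $\nu_T$ is $VT$ times the law of $(\kappa-1)/b_T$. Criticality gives $\int z\,\nu_T(dz)=0$. By Fubini's theorem,

$$\frac{L_{Tt}(\varphi)}{b_T}=\frac{\mathcal R_{Tt}}{b_T}+\int_0^\infty du\int_{-u/T<s\le t-u/T}z\,P_u\varphi(x)\,d(\Pi_T-\hat\Pi_T).\tag{16}$$

Let $\rho(y)=|y|\wedge y^2$. By (1) and Karamata's theorem, $\mathbb E\rho(s(\kappa-1))\le Cg(s)$ for all $s>0$. With (3), this gives

$$\int\rho(yz)\,\nu_T(dz)\le C(|y|^q+y^2).\tag{17}$$

In the same way, $\nu_T\to\nu$ weakly on $(\varepsilon,\infty)$ for each $\varepsilon>0$, and

$$c_{T,\varepsilon}:=\int_{z>\varepsilon}z\,d\nu_T\to c_\varepsilon:=\int_{z>\varepsilon}z\,d\nu,\qquad\limsup_T\int_{z\le\varepsilon}z^2\,d\nu_T\le C\varepsilon^{2-p}.\tag{18}$$

Let $f\in\mathcal B$, let $s_0\in\mathbb R$, and let $D$ be a Borel set of pairs $(x,z)$. Put $Q=\int_D\rho(zf(x))\,dx\,\nu_T(dz)$. Then

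$$\mathbb E\sup_{t\le1}\Big|\int_{(s_0,s_0+t]\times D}zf(x)\,d(\Pi_T-\hat\Pi_T)\Big|\le\min\big(2\sqrt Q+2Q,\ C|f|_q\big).\tag{19}$$

For the first bound, use Doob's $L^2$ inequality where $|zf(x)|\le1$, and the expected total variation elsewhere. The second bound follows from the first and (17) when $|f|_q=1$, and then in general by homogeneity.

Combining (15), (16), (19) and summability proves (13).

**Step 3: only large, nearby branchings matter.** Let $B_\varepsilon=\{|x|\le1/\varepsilon\}$ and $D_\varepsilon=B_\varepsilon\times(\varepsilon,\infty)$. Put

$$W_T^\varepsilon(t)=\int_{(0,1]\times D_\varepsilon}z\,G_{T(t-s)}\varphi(x)\,d\Pi_T-t\,c_\varepsilon\int_{B_\varepsilon}G\varphi .$$

We claim that

$$\lim_{\varepsilon\to0}\limsup_{T\to\infty}\mathbb E\big\|L_{T\cdot}(\varphi)/b_T-W_T^\varepsilon\big\|_\infty=0.\tag{20}$$

The atoms of $\Pi_T$ in $(0,1]\times D_\varepsilon$ contribute to (16) exactly the first term of $W_T^\varepsilon$. Apart from $\mathcal R$, three contributions remain.

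*(i) The complement of $D_\varepsilon$.* For $f=P_u\varphi$ and $D=D_\varepsilon^c$, (17) and (18) give

$$\limsup_TQ\le C\int_{B_\varepsilon^c}(|f|^q+f^2)+C\varepsilon^{2-p}\|f\|_2^2 .$$

This tends to 0 with ε. By (19), the integrand in $u$ is dominated by the integrable function $C|P_u\varphi|_q$. So this contribution vanishes in the double limit.

*(ii) Atoms in $D_\varepsilon$ with $s\le0$.* The expected supremum of their contribution is at most

$$c_{T,\varepsilon}\int_0^\infty\Big(\frac uT\wedge1\Big)\|1_{B_\varepsilon}P_u\varphi\|_1\,du .$$

This tends to 0 as $T\to\infty$, because $\|1_{B_\varepsilon}P_u\varphi\|_1\le C_\varepsilon|P_u\varphi|_q$.

*(iii) The compensator on $D_\varepsilon$.* The tail bound of Theorem 4 and $F_T=o(T)$ give the law of large numbers

$$\mathbb E\sup_{t\le1}\Big|\int_0^t\langle N_{Ts},f\rangle\,ds-t\int f\Big|\to0,\qquad f\in\mathcal B.\tag{21}$$

Take $f=1_{B_\varepsilon}P_u\varphi$. For fixed $u$, it follows that

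$$\mathbb E\sup_{t\le1}\Big|\int_{-u/T}^{t-u/T}\langle N_{Ts},f\rangle\,ds-t\int f\Big|\to0 .$$

This expectation is at most $2\|f\|_1$, which is integrable in $u$. So the compensator term converges to $tc_\varepsilon\int_{B_\varepsilon}G\varphi$, in expected supremum norm. This proves (20).

**Step 4: Poisson convergence.** We show that $\Pi_T\Rightarrow\Pi$ on $(0,1]\times D_\varepsilon$. Let $f\ge0$ be a simple function on finitely many disjoint boxes in this set, and put

$$C_T(t)=\int_{0<s\le t}(1-e^{-f})\,d\hat\Pi_T .$$

By (21) and $\nu_T\to\nu$, $C_T(1)$ converges in probability to $c=\int(1-e^{-f})\,ds\,dx\,d\nu$. The process

$$\exp\Big(C_T(t)-\int_{0<s\le t}f\,d\Pi_T\Big)$$

is a local martingale. Stopped when the continuous process $C_T$ reaches $c+1$, it is bounded and has mean 1. The probability of stopping before time 1 tends to 0. Hence $\mathbb Ee^{-\Pi_T(f)}\to e^{-c}$, which proves the convergence.

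**Step 5: convergence of the curves.** We first construct $\mathbf Z$. Enumerate the atoms of Π, and put $\sigma(t)=t+\sum_{t_i\le t}2^{-i}$. At the parameter $\sigma(t)$, the curve is at $(t,Z_t)$. On the gap $[\sigma(t_i-),\sigma(t_i)]$, identified with $[0,\infty]$, it runs through the $i$-th arc.

Let $Z^\varepsilon$ be the compensated integral restricted to $D_\varepsilon$. Define $\mathbf Z^\varepsilon$ with the same parametrisation, replacing $Z$ by $Z^\varepsilon$ and $z_i$ by $z_i1_{D_\varepsilon}(x_i,z_i)$. This curve has finitely many nontrivial arcs and is continuous.

By summability, $G^*=\int_0^\infty|P_u\varphi|\,du$ belongs to $L^p$. So for each $\delta>0$, only finitely many atoms satisfy $z_iG^*(x_i)>\delta$. Also $\mathbb E\|Z-Z^\varepsilon\|_\infty\to0$, by the argument for (19). Therefore

$$\|\mathbf Z-\mathbf Z^\varepsilon\|_\infty\le\|Z-Z^\varepsilon\|_\infty+\sup_{(x_i,z_i)\notin D_\varepsilon}z_iG^*(x_i)\to0\quad\text{in probability}.\tag{22}$$

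In particular, $\mathbf Z$ is a.s. continuous.

Now fix ε. By Step 4 and Skorokhod's representation theorem, we may assume that the finitely many atoms $(t_i^T,x_i^T,z_i^T)$ of $\Pi_T$ in $(0,1]\times D_\varepsilon$ converge a.s. to those of Π. The limiting times are distinct and lie in $(0,1)$.

Since $\|P_u\varphi\|_\infty\le C(1+u)^{-\gamma}$, the function $G_u\varphi(x)$ is continuous on the compact set $[0,\infty]\times B_\varepsilon$. Match the interval $[t_i^T,t_i^T+T^{-1/2}]$ with the $i$-th arc, by sending the time $t_i^T+u/T$ to the arc parameter $u/(1-u/\sqrt T)$. Match the complementary time intervals linearly. Under this matching, the graph of $W_T^\varepsilon$ converges uniformly to $\mathbf Z^\varepsilon$. (Stretches on which a curve is constant play no role in $\mathcal F$.)

The Fréchet distance between two graphs is at most the uniform distance between the functions. Hence (20), (22) and the standard approximation theorem for weak convergence prove Theorem 2. ∎

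## 7. Proofs of Theorems 1 and 3

**Proof of Theorem 1.** Proposition 10 and Lemmas 11 and 12 give the result for $\varphi=h_1$. It remains to show that

$$\mathbb E\|X_T(\cdot,\psi)\|_\infty\to0\qquad\text{for }\psi\in\mathcal B\text{ with }\textstyle\int\psi=0.\tag{23}$$

Indeed, (23) applies to each coordinate of $\varphi-\langle\lambda,\varphi\rangle h_1$.

By scaling, $\|\partial_uh_u\|_r=C_ru^{-1-\gamma(1-1/r)}$. So $\psi-P_R\psi$ is summable for every $R>0$. By (13) and the tail bound of Theorem 4,

$$\mathbb E\|X_T(\cdot,\psi)\|_\infty\le C_{R,\psi}\,\frac{b_T}{F_T}+C\|P_R\psi\|_* .$$

The first term tends to 0 as $T\to\infty$, by Lemma 8. As $R\to\infty$, we have $\|P_R\psi\|_2\to0$ and, since $\int\psi=0$,

$$\|P_R\psi\|_1\le\int|\psi(y)|\,\|h_R(\cdot-y)-h_R\|_1\,dy\to0 .$$

This proves (23).

For the $\mathcal S'$-valued statements, tightness of all one-dimensional projections together with finite-dimensional convergence implies convergence. This is [15] for $C([0,1],\mathcal S')$, and [12, Thms 3.2, 3.3] for $M_1$. ∎

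**Proof of Theorem 3.** Here $F_T=b_T$ and φ is summable. By Theorem 2 and Skorokhod's representation theorem, along any sequence $T\to\infty$ we may assume that the graphs of $X_T(\cdot,\varphi)$ converge a.s. to $\mathbf Z$.

(a) By [11, §§2–3], it suffices to have finite-dimensional convergence, tightness of the supremum norms, and tightness of the number of upcrossings of each interval.

At a fixed time there is a.s. no arc, which gives finite-dimensional convergence. The supremum norms converge. Eventually, the number of upcrossings of an interval by $X_T$ is at most the number of upcrossings of its middle third by the second coordinate of $\mathbf Z$. That number is finite, because $\mathbf Z$ is continuous.

(b) If the sign condition holds, every arc is monotone. Then $\mathbf Z$ is the completed graph of $Z$, and convergence in $\mathcal F$ is $M_1$ convergence.

If the condition fails at some $x$, it fails on an open set, since $P_u\varphi$ is continuous for $u>0$. Almost surely Π has an atom with $x_i$ in that set, and its arc is not monotone. Thus there is $c>0$ such that, with probability at least $1/2$, some arc contains three successive points whose middle one is at distance more than $c$ from the segment between the other two.

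Fréchet convergence then gives

$$\liminf_T\mathbb P\big(w(X_T(\cdot,\varphi),\delta)>c\big)\ge\tfrac12\qquad\text{for every }\delta>0 .$$

This rules out $M_1$-tightness.

(c) The maximum of the second coordinate is a continuous functional on $\mathcal F$.

(d) If φ has one sign, apply (b). Otherwise, replacing φ by $-\varphi$ if necessary, assume $\int\varphi<0$.

Choose a Lebesgue point $x$ with $\varphi(x)>0$. Then $P_u\varphi(x)>0$ for small $u$. For large $u$ it is negative, because $u^\gamma P_u\varphi(x)\to h_1(0)\int\varphi$. By continuity, there are a ball $O$ and $c>0$ such that

$$\max_uG_u\varphi\ge(G\varphi)_++c\quad\text{on }O .$$

Let $Z'$ be $Z$ with the finitely many jumps due to atoms with $x_i\in O$ and $z_i>1$ removed. It is independent of those atoms. With positive probability there is exactly one such atom, and it satisfies $cz_i>2\|Z'\|_\infty$. On this event,

$$Z_{t_i-}+z_i\max_uG_u\varphi(x_i)>\|Z'\|_\infty+z_i\big(G\varphi(x_i)\big)_+\ge\sup_tZ_t .$$

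So the limit in (c) is at least $\sup Z$, and is strictly larger with positive probability. The two variables therefore have different laws.

The supremum is continuous in all four Skorokhod topologies [17, §13.4], and $Z$ is the only possible limit. Hence convergence fails in each of them. The last assertion follows from (b) and the $M_1$-continuity of the projections $x\mapsto\langle x,\varphi\rangle$ [12, Prop. 2.7]. ∎
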